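\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\head}[1]{\vskip 3mm\noindent{\bf #1}}

\begin{document}

\title[The Muskat Problem on the Half-plane]
{The 2D Muskat Problem on the Half-plane: \\ A Short Proof of Local Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that the Muskat problem on the half-plane is locally well-posed for uniformly local $H^3$ interfaces that may touch the bottom and grow like a power less than one. We give a short proof of this theorem, and lower the exponent in its lifespan bound and blow-up criterion from 4 to 3. The interface and its mirror image enter the equation through two Cauchy integrals, and an integration by parts lets us estimate both in the same way, at any distance from the bottom. One linear inequality then yields the a priori bound, uniqueness, and convergence of viscous approximations.
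\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{S1}

The {\it Muskat problem} \cite{Muskat} describes two immiscible fluids, with densities $\rho_1>\rho_0$, that move through a porous medium under gravity. In suitable units, the density $\rho$, velocity ${\bf u}$, and pressure $\Pi$ obey a transport equation and {\it Darcy's law},
\begin{equation}\label{darcy}
\partial_t\rho+{\bf u}\cdot\nabla\rho=0,\qquad {\bf u}=-\nabla \Pi-(0,\rho),\qquad \nabla\cdot{\bf u}=0.
\end{equation}
Since $\rho$ takes only two values, the unknown is the curve between the fluids. We consider the {\it stable regime}, where this curve is a graph with the heavier fluid below it.

On the plane, C\'ordoba and Gancedo \cite{CG} obtained local well-posedness in $H^3(\R)$. The required regularity has since been lowered to the critical level (see, e.g., \cite{CGSV,Mat,AL,AN}), and some classes of unbounded interfaces were treated in \cite{Cam,San}. For interfaces that keep a positive distance from impermeable walls, see \cite{CGO}. Estimates that are uniform in such a distance are harder to obtain. For instance, those in \cite{CZ} for two nearby interfaces require small analytic data.

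Zlato\v s \cite{Z1} proved local well-posedness on the half-plane for interfaces that may touch the bottom and need not decay at infinity, and used it in \cite{Z2} to show that singularities form in the stable regime. His is the only proof of this result that we know of. The purpose of this paper is to give a much shorter one.

\head{Basic setup.}
Consider \eqref{darcy} on $\R\times\R^+$, with no flow through the bottom and $\rho_1-\rho_0=2\pi$. The height $f\ge0$ of the interface then solves (see \cite[Section 2]{Z1})
\begin{equation}\label{eq}
f_t=N(f),\qquad N(f)(x):=\sum_\pm PV\int_\R\frac{(x-y)\,(f'(x)\pm f'(y))}{(x-y)^2+(f(x)\pm f(y))^2}\,dy.
\end{equation}
Primes denote spatial derivatives, and principal values are symmetric about $y=x$, both there and at infinity. A {\it classical solution} is a continuous function for which both sides of \eqref{eq} exist and agree at each point. We use the usual H\"older norms $\|\cdot\|_{C^{k,\alpha}}$ and, as in \cite{Z1},
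\begin{align*}
\|g\|_{\tilde L^2}&:=\sup_{x\in\R}\|g\|_{L^2([x-1,x+1])}, &
\|g\|_{\tilde H^k}&:=\sum_{j=0}^k\|g^{(j)}\|_{\tilde L^2},\\
\|g\|_{\ddot C^{1-\gamma}}&:=\sup_{|x-y|\ge1}\frac{|g(x)-g(y)|}{|x-y|^{1-\gamma}}, &
\|g\|_{\tilde H^3_\gamma}&:=\|g'\|_{\tilde H^2}+\|g\|_{\ddot C^{1-\gamma}}.
\end{align*}

\head{Main result.}
The following is \cite[Theorem 1.1]{Z1}, with a better exponent in \eqref{life} and \eqref{blow}.

\begin{theorem}\label{T}
Let $\gamma\in(0,1]$, and let $\psi\ge0$ satisfy $\|\psi\|_{\tilde H^3_\gamma}<\infty$. Then the claims below hold with a time $T_\psi\in(0,\infty]$ that does not depend on $\gamma$ and obeys
\begin{equation}\label{life}
T_\psi\ge C_\gamma\min\Big\{\|\psi\|_{\tilde H^3_\gamma}^{-3},\ 1+\big|\ln\|\psi\|_{\tilde H^3_\gamma}\big|\Big\},
\end{equation}
where $C_\gamma>0$ depends only on $\gamma$.

(i) Equation \eqref{eq} has a classical solution $f\ge0$ on $\R\times[0,T_\psi)$ with initial datum $\psi$, and for each $T<T_\psi$ it satisfies
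\begin{equation}\label{class}
\sup_{t\in[0,T]}\|f(\cdot,t)\|_{\tilde H^3_\gamma}<\infty
\end{equation}
and $\sup_{t\in[0,T]}\|f_t(\cdot,t)\|_{W^{1,\infty}}<\infty$. If $T_\psi$ is finite, then
\begin{equation}\label{blow}
\int_0^{T_\psi}\|f_x(\cdot,t)\|_{C^{1,\gamma'}}^3\,dt=\infty\qquad\text{for all }\gamma'\in(0,1].
\end{equation}

(ii) Let $T<T_\psi$. No other non-negative classical solution on $\R\times[0,T]$ with initial datum $\psi$ satisfies \eqref{class}. Moreover, $\sup_{t\in[0,T]}\|f(\cdot,t)-\psi\|_{\tilde H^3}<\infty$. If $\psi-\psi_{\pm\infty}\in H^3(\R^\pm)$ for some constants $\psi_{\pm\infty}$, then also $\sup_{t\in[0,T]}\|f(\cdot,t)-\psi\|_{H^3(\R)}<\infty$.
\end{theorem}

{\it Remarks.} 1. The exponents in \cite{Z1} are $-4$ and $4$. That version follows because replacing $-3$ by $-4$ does not increase the minimum in \eqref{life}, and $L^4\subseteq L^3$ on bounded intervals.
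\smallskip

2. The paper \cite{Z1} also contains maximum principles, a weighted stability bound, and extensions to the plane and to strips. We do not revisit these here.

\head{Discussion of the proof and organization of the paper.}
The difficulty lies in the term with the $+$ sign in \eqref{eq}. After three differentiations in $x$ at fixed $x-y$, its integrand is not integrable uniformly as $f(x)\to0$. In \cite[Sections 5 and 6]{Z1}, the resulting integrals are split at $|x-y|=\sqrt{f(x)}$ and expanded, and suitable combinations of their leading terms are found to be derivatives of explicit rational functions. Sections 7--9 of that paper then give further estimates for a mollified equation, for differences of solutions, and for differences of mollified solutions.

We avoid these steps in three ways. First, we write $N(f)$ in terms of Cauchy integrals and integrate by parts {\it before} estimating anything (Section \ref{S2}). The exact identity \eqref{ibp} replaces all the expansions, and the integrals it leaves are controlled, for both signs at once, by the kernel bound \eqref{kernel} in Section \ref{S3}. Second, the linearization of \eqref{eq} and the equation for $f_{xxx}$ have the same principal part, up to a factor of modulus one. Hence one inequality (Section \ref{S4}) gives both the a priori estimate (Section \ref{S5}) and a bound on differences of solutions (Section \ref{S6}). Third, we construct solutions by adding viscosity (Section \ref{S7}). This leaves $N$ unchanged, so no estimate has to be repeated.

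Several ingredients come from earlier work. The symmetrization in Section \ref{S4} goes back to \cite{CG}, and the pointwise identity used there to \cite{CC}. From \cite{Z1} we take the comparison of the two denominators in \eqref{eq}, the use of Glaeser's inequality \cite{Gla}, and quadratically decaying weights. The real form of \eqref{N} and the argument for Lemma \ref{Lbasic}(iii) also appear there, in the proof of the maximum principle. Integration by parts in Cauchy integrals is classical \cite{Mus}, and bounds for them that are uniform as two curves approach are used for vortex patches in \cite[Section 3]{PJMW}. Viscous approximations of Muskat problems appear in \cite{CCGS,DGN}.

Apart from standard embedding and interpolation inequalities, we quote only two facts. One is that the Hardy--Littlewood maximal operator and the maximal Hilbert transform are bounded on $L^2(\R)$ \cite[Chapters I and II]{Stein}. The other is the heat kernel estimate \eqref{heat}.

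\section{Complex Form of \eqref{eq} and the Start of the Proof of Theorem \ref{T}}\label{S2}

Fix $\gamma\in(0,1]$ and $\alpha\in(0,\frac12)$. Constants $C$, and those implicit in $O(\cdot)$, depend only on these two numbers. Let
\[
B(f):=\|f\|_{\ddot C^{1-\gamma}},\qquad M=M(f):=1+\|f'\|_{C^{1,\alpha}}+B(f),
\]
so that $M\le C(1+\|f\|_{\tilde H^3_\gamma})$. We call $f:\R\to[0,\infty)$ {\it admissible} if $M(f)<\infty$. We call it {\it regular} if also $\inf f>0$ and $f'\in C_b^\infty$, that is, $f'$ and all its derivatives are bounded. If $f$ is admissible and $\phi_\eps\ge0$ is a standard mollifier, then
\[
f^\eps:=\phi_\eps*f+\eps
\]
is regular, $M(f^\eps)\le M(f)$, and $\|f^\eps-f\|_{L^\infty}\le CM\eps$.

We always write $s:=x-y$ and $\delta g:=g(x)-g(y)$. For admissible $f$ let
\[
z(x):=x+if(x),\qquad w_\pm(y):=y\mp if(y),\qquad \zeta_\pm:=z(x)-w_\pm(y).
\]
So $w_-$ parametrizes the interface and $w_+$ its mirror image. We omit the index $\pm$ when treating both signs together, and define
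\[
c:=w'(x),\qquad a:=\frac{z'(x)}{c},\qquad p:=c-w'(y)=\mp i\,\delta f',\qquad \ell:=f(x)\pm f(x).
\]
Then $\zeta=i\ell+\delta w=s+i\ell\mp i\,\delta f$, and
\begin{equation}\label{elem}
|a|=1,\quad 1\le|c|=|z'|\le M,\quad |p|\le2M\min\{|s|,1\},\quad |\zeta|\ge\max\{|s|,\tfrac\ell2\}.
\end{equation}
From $f\ge0$ we also get
\begin{equation}\label{pos}
|\zeta_+|\ge|\zeta_-|\qquad\text{and}\qquad f'(x)^2\le2Mf(x).
\end{equation}
The latter is Glaeser's inequality, which holds because $f(x)+f'(x)r+\frac M2r^2\ge0$ for all $r\in\R$.

\head{Two formulas for $N$.}
The integrand in \eqref{eq} is $\Im\frac{z'(x)-w'(y)}\zeta$. For fixed $x$ we have $\partial_s\zeta=w'(y)$, and $\zeta/s\to1$ as $|s|\to\infty$. If $f(x)>0$, then $\zeta_+$ stays in the upper half-plane, while $\zeta_-/s$ stays in the right half-plane. Integrating their logarithmic derivatives gives
\begin{equation}\label{wind}
PV\int_\R\frac{w_+'(y)}{\zeta_+}\,dy=-i\pi\qquad\text{and}\qquad PV\int_\R\frac{w_-'(y)}{\zeta_-}\,dy=0.
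\end{equation}
Since $z'(x)-w'(y)=ap+(a-1)w'(y)$, we obtain
\begin{equation}\label{NP}
N(f)=\sum_\pm\big(\Im(aP)+\pi(1-\Re a)\big),\qquad P:=PV\int_\R\frac p\zeta\,dy.
\end{equation}
This also holds where $f(x)=0$, because there $f'(x)=0$ and $a=1$. To see that $P$ exists, write
\[
\frac p\zeta=c\Big(\frac1\zeta-\frac1{s+i\ell}\Big)+\frac{c-1}{s+i\ell}-\partial_s\log\frac\zeta{s+i\ell}
\]
for $|s|\ge1$. The (principal) logarithm is bounded by $|\delta f|/|s|\le B(f)|s|^{-\gamma}$, so
\begin{equation}\label{P}
P=\int_{|s|<1}\frac p\zeta\,ds\pm ic\int_{|s|>1}\frac{\delta f}{\zeta\,(s+i\ell)}\,ds-2i(c-1)\arctan\ell+\Big[\log\frac\zeta{s+i\ell}\Big]_{s=-1}^{s=1}.
\end{equation}
The two integrands are bounded by $\|f''\|_{L^\infty}$ and $B(f)|s|^{-1-\gamma}$, hence
\begin{equation}\label{Pbound}
|P|\le C\|f'\|_{C^1}+C|c|B(f).
\end{equation}
For regular $f$, \eqref{wind} also gives the second formula
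\begin{equation}\label{N}
N(f)=\pi+\sum_\pm\Im(z'\Phi_1),\qquad \Phi_1:=PV\int_\R\frac{dy}\zeta.
\end{equation}
Here $|\Phi_1|\le CM$, by \eqref{Pbound} and because $c\Phi_1-P\in\{0,-i\pi\}$.

\begin{lemma}\label{Lbasic}
(i) If $f$ is admissible, then $\|N(f)\|_{L^\infty}\le C\|f'\|_{C^1}+C(1+\|f'\|_{L^\infty})B(f)$.

(ii) If $f_n$ are admissible, $\sup_nM(f_n)<\infty$, and $f_n\to f$ locally uniformly, then $N(f_n)(x_n)\to N(f)(x)$ whenever $x_n\to x$.

(iii) If a regular $f$ attains its infimum at $x$, then $N(f)(x)\ge0$.
\end{lemma}

\begin{proof}
Claim (i) follows from \eqref{NP}, \eqref{Pbound}, and $|1-a|\le2|f'|$. In (ii), $f$ is admissible and $f_n'\to f'$ locally uniformly, so dominated convergence applies in \eqref{P}. In (iii) we have $z'(x)=1$ and $\delta f\le0$, so \eqref{N} and \eqref{pos} yield
\[
N(f)(x)=\pi-\int_\R\Big(\frac{f(x)+f(y)}{|\zeta_+|^2}+\frac{\delta f}{|\zeta_-|^2}\Big)dy
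\ge\pi-\int_\R\frac{2f(x)}{s^2+4f(x)^2}\,ds=0.\qedhere
\]
\end{proof}

\head{Integration by parts.}
From here to the end of Section \ref{S5}, $f$ is regular. No constant will depend on $\inf f$. For $k\ge2$ and $F\in C_b^\infty(\R^2)$ let
\[
[F]_k(x):=\int_\R\frac{F(x,y)}{\zeta^k}\,dy,\qquad \Phi_k:=[1]_k,\qquad \Lambda v:=[\delta v]_2.
\]
Unless its argument is shown, a function of one variable is evaluated at $y$ inside these brackets and at $x$ outside them.

For the $+$ sign these integrals converge absolutely. For the $-$ sign they are Hadamard finite parts at $s=0$. That is, $\zeta_-=sm$ with $m$ smooth and $\Re m=1$, and $\zeta_-^{-k}$ stands for the distribution $m^{-k}\Pf s^{-k}$, where $\Pf s^{-1}:=PV\frac1s$ and $\Pf s^{-k-1}:=-\frac1k\partial_s\Pf s^{-k}$. Since $s\Pf s^{-k-1}=\Pf s^{-k}$, the rule $\partial\zeta^{-k}=-k(\partial\zeta)\zeta^{-k-1}$ remains valid for derivatives in $x$, in $y$, or in a parameter. For the same reason, $[F]_k$ is an ordinary principal value when $F$ vanishes to order $k-1$ at $s=0$.

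In particular, $\partial_y\zeta^{1-k}=(k-1)w'(y)\zeta^{-k}$. Writing $c=p+w'(y)$ and integrating by parts gives the key identity
\begin{equation}\label{ibp}
c\,[F]_k=[pF]_k-\frac1{k-1}[\partial_yF]_{k-1},
\end{equation}
which we use for $k=2$ only with $F=1$. It trades a factor $c$ either for a factor $p$, which vanishes at $y=x$, or for a lower power of $\zeta$. The same computation shows that $[w']_k=0$ for $k\ge2$. So differentiation in $x$ at fixed $s$ yields
\begin{equation}\label{dPhi}
\Phi_k'=-k[z'(x)-w'(y)]_{k+1}=-kz'\Phi_{k+1}\qquad(k\ge1).
\end{equation}

\section{Estimates on Cauchy Integrals}\label{S3}

Let $h(x):=(1+x^2)^{-1}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(h\,dx)$. We have $|h'|+|h''|+h*h\le Ch$, and $h(y)\le Ch(x)$ when $|s|\le1$. For complex-valued $v\in C_b^\infty$ define
\[
v^*(x):=\sup_{0<r<r'\le1}\bigg|\int_{r<|s|<r'}\frac{v(x-s)}s\,ds\bigg|+\sup_{0<r\le1}\frac1r\int_{-r}^r|v(x-s)|\,ds+(h*|v|)(x).
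\]
Then
\begin{equation}\label{star}
|v(x)|\le v^*(x)\le C\|v\|_{C^{0,\alpha}([x-1,x+1])}+(h*|v|)(x)\qquad\text{and}\qquad\|v^*\|\le C\|v\|.
\end{equation}
The pointwise bounds are clear. For $x\in[n,n+1]$, the two suprema only involve $v\chi_{[n-1,n+2]}$. So the norm bound for them follows by applying the two maximal theorems to this function and summing in $n$ with weights $h(n)$. For the last term, use $(h*|v|)^2\le\pi\,h*|v|^2$ and $h*h\le Ch$.

If $\omega\ge0$ is even and non-increasing on $(0,1)$, then on $(-1,1)$ it is a superposition of characteristic functions of symmetric intervals. Therefore
\begin{equation}\label{layer}
\int_{-1}^1\omega(s)|v(x-\theta s)|\,ds\le\|\omega\|_{L^1(-1,1)}\,v^*(x)\qquad(0<\theta\le1).
\end{equation}

\begin{lemma}\label{LC}
For both signs, $k\in\{2,3\}$, and $v\in C_b^\infty$ we have
\[
|[p^{k-1}v]_k|\le CM^kv^*\qquad\text{and}\qquad|\Lambda v|\le CM(v')^*+Cv^*.
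\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{kernel}
\bigg|\frac{s^{k-1}}{\zeta^k}-\frac{\chi_{\{|s|>\ell\}}}{c^ks}\bigg|\le C\Big(M+\frac\ell{s^2+\ell^2}\Big).
\end{equation}
If $|s|\le\ell$, the left-hand side is at most $1/|\zeta|\le2/\ell$. If $|s|>\ell$, then $|s/\zeta|\le1$, $|1/c|\le1$, and $|\zeta-cs|\le\ell+Ms^2$ bound it by
\[
\frac k{|s|}\Big|\frac s\zeta-\frac1c\Big|\le k\,\frac{\ell+Ms^2}{s^2}.
\]
This proves \eqref{kernel}. Since $ds/s$ is invariant under dilations, \eqref{kernel} and \eqref{layer} give
\begin{equation}\label{model}
\bigg|PV\int_{-1}^1\frac{s^{k-1}}{\zeta^k}\,v(x-\theta s)\,ds\bigg|\le CMv^*(x)\qquad(0<\theta\le1).
\end{equation}
For $|s|<1$ we now substitute
\[
p^{k-1}=(w''(x)s)^{k-1}+O(M^{k-1}|s|^{k-1+\alpha})\qquad\text{and}\qquad\delta v=s\int_0^1v'(x-\theta s)\,d\theta.
\]
We apply \eqref{model} to the main terms, and \eqref{layer} with $\omega=|s|^{\alpha-1}$ to the error. For $|s|\ge1$, the integrands of $[p^{k-1}v]_k$ and $\Lambda v$ are bounded by $CM^{k-1}h(s)|v(y)|$ and $2h(s)(|v(x)|+|v(y)|)$.
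\end{proof}

Since $c\Phi_2=[p]_2$ by \eqref{ibp}, and $[v]_2=v\Phi_2-\Lambda v$, the lemma implies
\begin{equation}\label{cons}
|z'\Phi_2|\le CM^2\qquad\text{and}\qquad\|[v]_2\|\le CM^2\|v\|+CM\|v'\|.
\end{equation}
In particular, $|(z'\Phi_1)'|=|z''\Phi_1-(z')^2\Phi_2|\le CM^3$. So \eqref{N} and Lemma \ref{Lbasic}(i) give
\begin{equation}\label{Lip}
\|N(f)\|_{W^{1,\infty}}\le CM^3.
\end{equation}
This extends to all admissible $f$ by Lemma \ref{Lbasic}(ii), applied to $f^\eps$.

\section{Estimates on the Linearized Operator}\label{S4}

For $j\in\{0,3\}$ and real $g\in C_b^\infty$ let
\[
L_jg:=Vg'+\sum_\pm\pm\Re(a^jz'\Lambda g),\qquad V:=\sum_\pm\Re\Phi_1.
\]
We will see that $L_0$ and $L_3$ are the principal parts of the linearization of $N$ and of $N(f)'''$.

\begin{lemma}\label{LL}
We have $\langle g,L_jg\rangle\le CM^3\|g\|^2$.
\end{lemma}

\begin{proof}
Let $Q:=ha^jz'$ and $K(x,y):=\sum_\pm\pm\Re(Q(x)\zeta^{-2})$. Since $2g(x)\delta g=\delta(g^2)+(\delta g)^2$,
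\[
2\langle g,L_jg\rangle=-\int_\R(hV)'g^2dx+\sum_\pm\pm\Re\int_\R Q\,\Lambda(g^2)\,dx+\int_{\R^2}(\delta g)^2K\,dydx=:I_1+I_2+I_3.
\]
From $|\Phi_1|\le CM$, \eqref{dPhi}, and \eqref{cons} we get $|I_1|\le CM^2\|g\|^2$.

Exchanging $x$ and $y$ preserves $\zeta_-^2$ and conjugates $\zeta_+^2$. We make this exchange in the part of $I_2$ that contains $g(y)^2$, first on $\{|s|>r\}$, and then let $r\to0$. This gives
\[
I_2=\Re\int_\R g^2\Big(\Lambda_+\overline{Q_+}+(Q_+-\overline{Q_+})\Phi_2^+-\Lambda_-Q_-\Big)dx.
\]
Now $a^jz'$ is either $1+if'$ or $(1+if')^{j+1}(1-if')^{-j}$. Both are functions of $f'$ with bounded first and second derivatives, so $\|a^jz'\|_{C^{1,\alpha}}\le CM^2$. Then $Q^*+(Q')^*\le CM^2h$ by \eqref{star}. Lemma \ref{LC}, $|Q|=h|z'|$, and \eqref{cons} now show that $|I_2|\le CM^3\|g\|^2$.

It remains to bound $I_3$ from above, and this is where stability of the configuration enters. Let $b(x,y):=f'(x)-\delta f/s$, so that $z'(x)=\zeta_-/s+ib$. Then
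\[
\Re\frac{z'(x)}{\zeta_-^2}=\frac1{|\zeta_-|^2}-b\Im\frac1{\zeta_-^2},\qquad\text{while}\qquad
\Re\frac{a_+^jz'(x)}{\zeta_+^2}\le\frac{1+f'(x)^2}{|\zeta_+|^2}.
\]
Since $a_-=1$ and $|\zeta_+|\ge|\zeta_-|$, it follows that
\[
K(x,y)\le h(x)\frac{f'(x)^2}{|\zeta_+|^2}+h(x)b(x,y)\Im\frac1{\zeta_-^2}.
\]
Let $S(x,y)$ be the positive part of $K(x,y)+K(y,x)$, and consider first $|s|<1$. The expansion $b(x,y)=\frac s2f''(x)+O(M|s|^{1+\alpha})$ gives
\[
|h(x)b(x,y)+h(y)b(y,x)|\le CMh(x)|s|^{1+\alpha},
\]
and \eqref{pos} gives $f'(x)^2+f'(y)^2\le CM^2(f(x)+s^2)$. Therefore
\[
S(x,y)\le CM^2h(x)\Big(\frac{f(x)}{s^2+f(x)^2}+|s|^{\alpha-1}\Big).
\]
For $|s|\ge1$, the definition of $K$ yields $S(x,y)\le CM(h(x)+h(y))h(s)$. Thus $\int_\R S\,dy\le CM^2h(x)$, and by symmetry of $S$,
\[
I_3\le\frac12\int_{\R^2}(\delta g)^2S\,dydx\le2\int_{\R^2}g(x)^2S\,dydx\le CM^2\|g\|^2.\qedhere
\]
\end{proof}

Let now $f_\tau$ be either $f+\tau g$, or $f(\cdot+\tau)$, in which case we take $g:=f'$. At $\tau=0$ we have $\partial_\tau z'=ig'$ and $\partial_\tau\Phi_1=-i[g(x)\pm g(y)]_2$. So \eqref{N} gives
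\[
\partial_\tau N(f_\tau)\big|_{\tau=0}=Vg'-\sum_\pm\Re\big(z'[g(x)\pm g(y)]_2\big)=L_0g-2\Re(z'\Phi_2^+)\,g.
\]
From Lemma \ref{LL} and \eqref{cons} we conclude that
\begin{equation}\label{lin}
\big\langle g,\partial_\tau N(f_\tau)\big|_{\tau=0}\big\rangle\le CM^3\|g\|^2.
\end{equation}

\section{A Priori Estimates for Local Norms of $f_x$ and $f_{xxx}$}\label{S5}

Let $E(f):=\|f'\|^2+\|f'''\|^2$. From $\|f''\|^2=-\int_\R f'(hf'')'dx$ we get $\|f''\|^2\le CE(f)$.

\begin{lemma}\label{LE}
We have $\langle f',N(f)'\rangle+\langle f''',N(f)'''\rangle\le CM^3E(f)$.
\end{lemma}

\begin{proof}
The first term is covered by \eqref{lin}. By Lemma \ref{LL}, it then suffices to show that
\begin{equation}\label{rem}
\|N(f)'''-L_3g\|\le CM^3E(f)^{1/2},\qquad\text{where } g:=f'''.
\end{equation}
Three applications of \eqref{dPhi} give
\begin{equation}\label{third}
(z'\Phi_1)'''=z''''\Phi_1-\big(4z'z'''+3(z'')^2\big)\Phi_2+12(z')^2z''\Phi_3-6(z')^4\Phi_4.
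\end{equation}
In the last two terms we write $z'=ac$ and remove the powers of $c$ one at a time, using \eqref{ibp} and $\partial_yp=-w''(y)$. Starting from $c\Phi_k=[p]_k$, we obtain
\begin{align*}
c^2\Phi_3&=[p^2]_3+\tfrac12[w'']_2,\\
c^2\Phi_4&=[p^2]_4+\tfrac13[w'']_3,\\
c^3\Phi_4&=[p^3]_4+[pw'']_3-\tfrac16[w''']_2,\\
c^4\Phi_4&=[p^4]_4+2[p^2w'']_3+\tfrac12[(w'')^2]_2-\tfrac12[pw''']_2-\tfrac c6[w''']_2.
\end{align*}
Since $z''''=ig'$ and $[w''']_2=\pm i(\Lambda g-g\Phi_2)$, formula \eqref{third} becomes
\[
(z'\Phi_1)'''=ig'\Phi_1\pm ia^3z'\Lambda g+R_1+R_2+R_3+R_4,
\]
where
\begin{align*}
R_1&:=-\big(4z'z'''+3(z'')^2\pm ia^3z'g\big)\Phi_2,\\
R_2&:=12a^2z''[p^2]_3-12a^4[p^2w'']_3+3a^4[pw''']_2,\\
R_3&:=6a^2z''[w'']_2-3a^4[(w'')^2]_2,\\
R_4&:=-6a^4[p^4]_4.
\end{align*}
The imaginary parts of $ig'\Phi_1\pm ia^3z'\Lambda g$, summed over both signs, give $L_3g$.

Recall that $|a|=1\le|z'|$ and $|z''|=|w''|=|f''|\le M$. Applying \eqref{cons} to $R_1$ and $R_3$, and Lemma \ref{LC} with $v=1,w'',w'''$ and \eqref{star} to $R_2$, we find that
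\[
\|R_1\|+\|R_2\|+\|R_3\|\le CM^3\|f''\|+CM^2\|f'''\|.
\]
In $R_4$ we estimate three factors $p$ by \eqref{elem}. The fourth is at most $|s|(f'')^*(x)$ when $|s|<1$, and at most $|f'(x)|+|f'(y)|$ otherwise. Hence $|R_4|\le CM^3\big((f'')^*+(f')^*\big)$, and \eqref{rem} follows from \eqref{N} and \eqref{star}.
\end{proof}

For $\xi\in\R$ let $\|v\|_\xi:=\|v(\cdot+\xi)\|$ and $E_\xi(f):=E(f(\cdot+\xi))$. As $N$ commutes with translations, all our estimates also hold for these norms and their inner products, with the same constants. Note that $\sup_\xi\|v\|_\xi$ is equivalent to $\|v\|_{\tilde L^2}$, and so
\[
Y(f):=B(f)+\sup_{\xi\in\R}E_\xi(f)^{1/2}
\]
is equivalent to $\|f\|_{\tilde H^3_\gamma}$.

\section{Uniqueness of Solutions}\label{S6}

Let $f_0,f_1$ be admissible, with $g:=f_1-f_0$ bounded. We claim that
\begin{equation}\label{mono}
\langle g,N(f_1)-N(f_0)\rangle\le C\max\{M(f_0),M(f_1)\}^3\,\|g\|^2.
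\end{equation}
If $f_0,f_1$ are regular, then so is $f_\tau:=f_0+\tau g$ for $\tau\in[0,1]$, and $M(f_\tau)\le\max\{M(f_0),M(f_1)\}$. So \eqref{mono} follows by applying \eqref{lin} at each $f_\tau$ and integrating in $\tau$. In general we use this for $f_0^\eps,f_1^\eps$ and let $\eps\to0$, via Lemma \ref{Lbasic}(i,ii) and dominated convergence.

Now let $f_0,f_1\ge0$ be classical solutions on $\R\times[0,T]$ that have the same initial datum and satisfy \eqref{class}. Their time derivatives are bounded by Lemma \ref{Lbasic}(i). So $g:=f_1-f_0$ is bounded and $\frac d{dt}\|g\|^2=2\langle g,N(f_1)-N(f_0)\rangle$. Then \eqref{mono} and Gr\"onwall's inequality give $g\equiv0$.

\section{Existence of Solutions}\label{S7}

Let $\psi$ be as in Theorem \ref{T}. For $\eps\in(0,1)$ we consider
\begin{equation}\label{visc}
f_t=\eps f_{xx}+N(f),\qquad f(\cdot,0)=\psi^\eps.
\end{equation}
We write $f(t):=f(\cdot,t)$. For $\sigma\ge0$, $C^\sigma$ is the usual H\"older space of bounded functions (with $\sigma$ bounded continuous derivatives if $\sigma$ is an integer).

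\head{Smooth solutions to \eqref{visc}.}
Here constants may depend on $\eps$, so a crude bound suffices.

\begin{lemma}\label{Lloc}
For any $\sigma,R\ge1$, the map $u\mapsto N(\psi^\eps+u)$ is bounded and Lipschitz from
$\{u\in C^{\sigma+3/2}:\|u\|_{C^{\sigma+3/2}}\le R,\ \psi^\eps+u\ge1/R\}$ to $C^\sigma$.
\end{lemma}

\begin{proof}
We use \eqref{NP} and \eqref{P} with $f:=\psi^\eps+u$, and view all terms as functions of $x$ for fixed $s$. Say that a term has {\it size} $\theta$ if its $C^\sigma$ norm and its Lipschitz constant with respect to $u$ are at most $A\theta$, with $A$ independent of $s$ and $u$. Sizes multiply because $C^\sigma$ is an algebra.

The term $p$ has size $|s|^{1/2}$ for $|s|<1$, and $\delta f$ has size $|s|^{1-\gamma}$ for $|s|\ge1$. Let $F$ be $\zeta_+$ or $\zeta_-/s$ when $|s|<1$, and $\zeta/s$ or $(s+i\ell)/s$ when $|s|\ge1$. Then $|F|\ge1/R$, $\partial_xF$ is bounded in $C^{\sigma-1}$, and $F$ is affine in $u$ with linear part bounded into $C^\sigma$, all uniformly in $s$. So $1/F$ has size 1. Hence the two integrands in \eqref{P} have the integrable sizes $|s|^{-1/2}$ and $|s|^{-1-\gamma}$. Finally, $a$, $c$, $\arctan\ell$, and the two logarithms have size 1 by the chain rule.
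\end{proof}

The heat semigroup satisfies (see, e.g., \cite{Lun})
\begin{equation}\label{heat}
\|e^{t\partial_x^2}v\|_{C^{\sigma+\theta}}\le C_{\sigma,\theta}\,(1+t^{-\theta/2})\|v\|_{C^\sigma}\qquad(\sigma,\theta\ge0).
\end{equation}
This with $(\sigma,\theta)=(1,\frac32)$, Lemma \ref{Lloc}, and the contraction principle give a local $C^{5/2}$ solution to
\[
u(t)=\int_0^te^{\eps(t-\tau)\partial_x^2}\big(\eps(\psi^\eps)''+N(\psi^\eps+u(\tau))\big)\,d\tau.
\]
With $f_\eps:=\psi^\eps+u$, it can be continued while $\|u(t)\|_{C^{5/2}}$ and $1/\inf f_\eps(t)$ remain bounded. On any compact interval $[0,T]$ of existence, Lemma \ref{Lloc} and \eqref{heat} with $\theta=\frac74$ improve a bound on $u$ in $C^{\sigma+3/2}$ to one in $C^{\sigma+7/4}$. Hence $u\in C^1([0,T];C^\sigma)$ for all $\sigma$, each $f_\eps(t)$ is regular, and $f_\eps$ solves \eqref{visc}.

We next show that $f_\eps\ge\eps$. Otherwise $\mu:=\inf_{\R\times[0,T]}(f_\eps+\kappa t)<\eps$ for some such $T$ and some $\kappa>0$. Take a minimizing sequence $(x_n,t_n)$ with $t_n\to t_*$. Along a subsequence, $f_\eps(\cdot+x_n,\cdot)$ converges locally uniformly, with all its $x$-derivatives, to a function $\tilde f$. Each $\tilde f(t)$ is regular, and $\tilde f$ solves the PDE in \eqref{visc} by Lemma \ref{Lbasic}(i,ii). Moreover, $\tilde f+\kappa t$ attains its minimum $\mu$ at $(0,t_*)$, and $t_*>0$ because $\tilde f(\cdot,0)\ge\eps$. At that point Lemma \ref{Lbasic}(iii) gives the contradiction
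\[
-\kappa\ge\tilde f_t=\eps\tilde f_{xx}+N(\tilde f)\ge0.
\]

\head{Uniform bounds.}
For real $g\in C_b^\infty$ we have $2\langle g,g''\rangle=\int_\R h''g^2dx-2\|g'\|^2\le C\|g\|^2$. So Lemma \ref{LE} yields
\begin{equation}\label{dE}
\frac d{dt}E_\xi(f_\eps)\le CM(f_\eps)^3E_\xi(f_\eps)\qquad(\xi\in\R).
\end{equation}
Also $B(v)\le2\|v\|_{L^\infty}$ for any $v$, and $\|\partial_tf_\eps\|_{L^\infty}\le C(1+Y(f_\eps))Y(f_\eps)$ by Lemma \ref{Lbasic}(i). Since $M\le C(1+Y)$ and $Y(\psi^\eps)\le Y(\psi)$, there is $C_0=C_0(\alpha,\gamma)$ such that
\[
Y(f_\eps(t))\le Y(\psi)+C_0\int_0^t\big(1+Y(f_\eps(\tau))\big)^3\,Y(f_\eps(\tau))\,d\tau.
\]
Thus $Y(f_\eps(t))\le\eta(t)$, where $\frac d{dt}\eta=C_0(1+\eta)^3\eta$ and $\eta(0)=Y(\psi)$. The function $\eta$ is finite up to time
\begin{equation}\label{T0}
T_0:=\int_{Y(\psi)}^\infty\frac{dr}{C_0r(1+r)^3}\ge\frac1C\min\Big\{\|\psi\|_{\tilde H^3_\gamma}^{-3},\ 1+\big|\ln\|\psi\|_{\tilde H^3_\gamma}\big|\Big\}.
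\end{equation}
A bound on $Y(f_\eps)$ controls $f_\eps'$ in $C^{3/2}$ and $\partial_tf_\eps$ in $L^\infty$, hence $u$ in $C^{5/2}$. Therefore each $f_\eps$ exists on $[0,T_0)$.

\head{The limit $\eps\to0$.}
Fix $T<T_0$ and let $g:=f_\eps-f_{\eps'}$. On $[0,T]$, both $M(f_\eps)$ and $f_\eps''$ are bounded uniformly in $\eps$. So \eqref{mono} gives
\[
\frac d{dt}\|g\|_\xi^2\le A\|g\|_\xi^2+A(\eps+\eps')^2,\qquad\|g(0)\|_\xi\le A(\eps+\eps'),
\]
with $A$ independent of $\eps,\eps',\xi$. Hence $f_\eps-\psi$ converges in $\tilde L^2$, uniformly on $[0,T]$. It is bounded in $\tilde H^3\subseteq C^{2,1/2}$, so by interpolation it also converges in $C^{2,\alpha}$, uniformly on $[0,T]$.

The limit $f\ge0$ of $f_\eps$ satisfies $Y(f(t))\le\eta(t)$ by weak lower semicontinuity. Lemma \ref{Lbasic}(i,ii) shows that $N(f)$ is continuous in $(x,t)$ and that $f(t)=\psi+\int_0^tN(f(\tau))\,d\tau$. So $f$ is a $C^1$ solution to \eqref{eq} satisfying \eqref{class}. We also have $M(f_\eps)\to M(f)$ uniformly on $[0,T]$, and $E_\xi(\psi^\eps)\to E_\xi(\psi)$ for each $\xi$. Then \eqref{dE} implies
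\begin{equation}\label{exp}
E_\xi(f(t))\le E_\xi(\psi)\exp\Big(C\int_0^tM(f(\tau))^3\,d\tau\Big)\qquad(\xi\in\R).
\end{equation}

\head{The maximal solution and the blow-up criterion.}
Let $T_\psi$ be the supremum of all $T$ for which a non-negative classical solution on $\R\times[0,T]$ with initial datum $\psi$ exists and satisfies \eqref{class}. By Section \ref{S6}, all these solutions are restrictions of a single $f$. The bound \eqref{life} follows from \eqref{T0} with $\alpha=\frac14$, and the bound on $f_t$ follows from \eqref{Lip}. In particular, $f-\psi$ is bounded on $\R\times[0,T]$ for each $T<T_\psi$. Together with \eqref{class}, this gives the $\tilde H^3$ bound in (ii). It also shows that \eqref{class} holds for every $\gamma\in(0,1]$ with $\|\psi\|_{\tilde H^3_\gamma}<\infty$, so $T_\psi$ does not depend on $\gamma$.

The construction can be restarted at any time $t<T_\psi$, and the time it gains is bounded below in terms of $Y(f(t))$. By uniqueness, \eqref{exp} therefore holds on all of $[0,T_\psi)$, for each $\alpha\in(0,\frac12)$. For the same reason, $Y(f(t))$ is unbounded if $T_\psi<\infty$.

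Assume that $T_\psi<\infty$ but the integral in \eqref{blow} is finite for some $\gamma'$, and take $\alpha:=\min\{\gamma',\frac14\}$. By Lemma \ref{Lbasic}(i),
\[
B(f(t))\le B(\psi)+C\int_0^t\big(1+\|f_x(\tau)\|_{C^1}\big)\big(1+B(f(\tau))\big)\,d\tau,
\]
so $B(f(t))$ is bounded on $[0,T_\psi)$ by Gr\"onwall's inequality. Then $\int_0^{T_\psi}M(f(t))^3dt<\infty$, and \eqref{exp} shows that $Y(f(t))$ is bounded. This contradiction proves \eqref{blow}.

\head{Proof of the last claim in Theorem \ref{T}(ii).}
We will use the identity $\int_\R\|v\|_\xi^2\,d\xi=\pi\|v\|_{L^2}^2$. Integrating \eqref{exp} in $\xi$ shows that $f_x$ is bounded in $H^2(\R)$ on $[0,T]$.

Next pick a smooth $\psi_0\ge0$ equal to $\psi_{\pm\infty}$ for $\pm x\ge1$, so that $\psi-\psi_0\in H^3(\R)$. The function $N(\psi_0)$ is bounded by Lemma \ref{Lbasic}(i). It decays like $|x|^{-1}$ by \eqref{eq}, because $\psi_0'$ is supported in $[-1,1]$. Hence $N(\psi_0)\in L^2(\R)$. From \eqref{mono} we get
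\[
\frac d{dt}\|f-\psi_0\|_\xi^2\le A\|f-\psi_0\|_\xi^2+\|N(\psi_0)\|_\xi^2
\]
on $[0,T]$, with $A$ independent of $\xi$. Gr\"onwall's inequality and integration in $\xi$ now bound $f-\psi_0$ in $L^2(\R)$. Thus $f-\psi$ is bounded in $H^3(\R)$ on $[0,T]$, and the proof of Theorem \ref{T} is complete. \qed

\end{document}
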